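\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mpr}{\mathbb{P}}
\newcommand{\mprn}{\mathbb{P}_n}
\newcommand{\env}{\mathcal{E}}
\newcommand{\oenv}{\overline{\mathcal{E}}}
\newcommand{\undz}{\underline{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\lecx}{\leq_{\mathrm{cx}}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Sharp concentration inequalities for suprema of\\ empirical processes under moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
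Suprema of empirical processes concentrate even if the envelope has only a
few moments, but the known moment inequalities lose factors in their leading
terms. We show that a centered supremum is dominated by a Gaussian variable
in the convex order, up to explicit terms of lower order. This yields
two-sided moment inequalities for independent, not necessarily identically
distributed observations in which the coefficient of the maximal standard
deviation and the leading coefficient of the envelope are both best possible.
It also yields a Fuk--Nagaev inequality whose polynomial term has the optimal
constant one.
\end{abstract}

\section{Introduction}

Many arguments in statistics require the supremum of an empirical process to
be close to its expectation. For bounded processes, this is guaranteed by
inequalities with excellent constants. For processes with heavy tails, the
picture is less precise. The aim of this paper is to determine the best
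leading constants when nothing is assumed beyond a moment of the envelope.

We first recall what is known. Let $X_1,\ldots,X_n$ be independent, let
$\mathcal F$ be a countable class of functions with $\me f(X_i)=0$, and put
\[
Z:=\sup_{f\in\mathcal F}\Bigl|\frac1n\sum_{i=1}^nf(X_i)\Bigr|,\qquad
\sigma^2:=\sup_{f\in\mathcal F}\frac1n\sum_{i=1}^n\me f(X_i)^2.
\]
The theory for functions bounded by a constant $M$ goes back to Talagrand
\cite{Talagrand96}, and explicit constants were given by Massart
\cite{Massart00}. For identically distributed observations, Bousquet
\cite{Bousquet02} proved that
\[
\mpr\Bigl(Z-\me Z\geq\sqrt{2(\sigma^2+2M\me Z)x/n}+Mx/(3n)\Bigr)\leq\e^{-x}
\qquad\text{for all }x>0.
\]
Klein and Rio \cite{Klein05} obtained the same variance factor for
nonidentical distributions and for lower deviations.

Suppose now that $\mathcal F$ merely has an envelope with $p$th moment at most
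$M^p$. Write $\|\cdot\|_l:=(\me|\cdot|^l)^{1/l}$ and
$(\cdot)_+:=\max\{0,\cdot\}$. Lederer and van de Geer
\cite[Theorem~3.1]{Lederer14} showed, without using the centering, that for
$1\leq l\leq p$ and $\epsilon>0$
\begin{equation}\label{eq.LvdG}
\bigl\|(Z-(1+\epsilon)\me Z)_+\bigr\|_l\leq
4\sqrt{\frac ln}\,\sigma+\Bigl(\frac{64}{\epsilon}+7+\epsilon\Bigr)
\Bigl(\frac ln\Bigr)^{1-l/p}M,
\end{equation}
and they gave a similar bound for $((1-\epsilon)\me Z-Z)_+$. A better power of
$n$ follows from the work of Boucheron, Bousquet, Lugosi and Massart
\cite[Section~7]{BBLM05}; see also \cite[Theorem~5.1]{CCK14}. For $p\geq2$ and
$\epsilon\leq1$, their results imply
\begin{equation}\label{eq.BBLM}
\bigl\|(Z-(1+\epsilon)\me Z)_+\bigr\|_l\leq
C\sqrt{\frac ln}\,\sigma+\frac{Cl}{\epsilon}\,\frac{M}{n^{1-1/p}}
\end{equation}
with a universal constant $C$. Tail bounds of Fuk--Nagaev type are due to
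Einmahl and Li \cite{Einmahl08} and to Adamczak \cite{Adamczak10}, and
\cite{Adamczak08} treats Orlicz norms. The work closest to ours is that of
Marchina \cite{Marchina21}. For identically distributed observations and
$p>2$, it contains bounds of the form
\begin{equation}\label{eq.Marchina}
\mpr\Bigl(Z-\me Z>(\sigma+\tau_n)\sqrt{2x/n}+C_p\,\e^{x/p}M/n^{1-1/p}\Bigr)
\leq\e^{-x},
\end{equation}
for which a weak $p$th moment suffices. Here, $C_p$ is explicit and grows with
$p$, and $\tau_n$ is built from the envelope and the expected suprema at all
sample sizes up to $n$. In this situation, one can extract from
\eqref{eq.Marchina} the power $\epsilon^{-(1-2/p)}$ in place of
$\epsilon^{-1}$, with constants that grow with $p$. Related bounds for
martingales on the real line and in smooth Banach spaces are found in
\cite{Rio17,Mollenhauer25}; they involve the second moment of the norm rather
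than $\sigma$.

How small can the coefficients of $\sigma$ and $M$ be made? Let $g$ be a
standard normal variable and define
\begin{equation}\label{eq.constants}
\gamma_l:=\|g_+\|_l,\qquad c_{l,p}:=\sup_{t>0}\,t^{1-2/p}\,\|(g-t)_+\|_l.
\end{equation}
Our main result, Theorem~\ref{thm.main}, states that for $p\geq2$,
$1\leq l\leq p$ and $\epsilon>0$
\[
\bigl\|(Z-(1+\epsilon)\me Z)_+\bigr\|_l\leq
\gamma_l\frac{\sigma}{\sqrt n}
+\Bigl(\frac{c_{l,p}}{\epsilon^{1-2/p}}+6l+\frac54\Bigr)\frac{M}{n^{1-1/p}}.
\]
The same bound holds for the lower deviations, and the observations need not
be identically distributed. For $p>2$, neither $\gamma_l$ nor $c_{l,p}$ can be
decreased, however much the other constants are increased. For a single sum,
the constant $\gamma_l$ can be read off from transport bounds in the central
limit theorem (see \cite{Rio09} and the references therein). Our classes need
not satisfy a uniform central limit theorem, and we replace Gaussian
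approximation by a one-sided comparison with a Gaussian variable.

The paper is organized as follows. Section~\ref{sec.setting} fixes the
notation. Section~\ref{sec.main} contains the main result and its version
without centering. Section~\ref{sec.compl} contains the Gaussian comparison,
a tail bound and the lower bounds. All proofs are collected in
Section~\ref{sec.proofs}.

\section{Random vectors, envelopes and the convex order}\label{sec.setting}

As in \cite{Lederer14}, we work with \emph{random vectors}. Let
$(Z_i(1),\ldots,Z_i(N))$, $1\leq i\leq n$, be independent, and put
\[
\mprn Z(j):=\frac1n\sum_{i=1}^nZ_i(j),\qquad
Z:=\max_{1\leq j\leq N}|\mprn Z(j)|,\qquad
\sigma^2:=\max_{1\leq j\leq N}\frac1n\sum_{i=1}^n\me Z_i(j)^2.
\]
Empirical processes correspond to $Z_i(j)=f_j(X_i)$. Our moment and tail
bounds do not involve $N$, so they pass to countable classes by taking
increasing limits. We call the vectors \emph{centered} if $\me Z_i(j)=0$ for
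all $i$ and $j$.

The \emph{envelope} is $\env_i:=\max_j|Z_i(j)|$. We assume throughout that
\begin{equation}\label{eq.moment}
\frac1n\sum_{i=1}^n\me\env_i^p\leq M^p
\end{equation}
for some $p\in[1,\infty)$ and $M>0$. This is implied by the condition
$\max_i\me\env_i^p\leq M^p$ of \cite{Lederer14}.

For centered vectors, we also consider the \emph{shifted maxima}
\[
S_a:=\max_{1\leq j\leq N}\bigl(a_j+\mprn Z(j)\bigr),\quad a\in\mr^N,
\qquad\text{and put}\qquad\mu:=\me S_0\geq0.
\]
Adding the coordinates $-Z_i(j)$ changes neither $\sigma$ nor the envelope.
After this doubling, $Z=S_0$ and $\mu=\me Z$. Nonzero shifts will allow us to
treat vectors that are not centered.

Finally, an integrable variable $W$ is smaller than an integrable variable $G$
in the \emph{convex order}, written $W\lecx G$, if $\me\Psi(W)\leq\me\Psi(G)$
for all convex $\Psi:\mr\to\mr$. If $\me W=\me G$, it suffices to check the
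functions $\Psi(x)=(x-t)_+$, $t\in\mr$ \cite[Section~3.A]{Shaked07}. We denote
the density and the distribution function of $g$ by $\varphi$ and $\Phi$.

\section{Main result}\label{sec.main}

The following theorem gives bounds that depend on the process only through
$\sigma$ and $M$. The constants $\gamma_l$ and $c_{l,p}$ are those of
\eqref{eq.constants}.

\begin{theorem}\label{thm.main}
Let the vectors be centered, and let $p\geq2$, $1\leq l\leq p$ and
$\epsilon>0$. Then
\[
\bigl\|(Z-(1+\epsilon)\me Z)_+\bigr\|_l\leq
\gamma_l\frac{\sigma}{\sqrt n}
+\Bigl(\frac{c_{l,p}}{\epsilon^{1-2/p}}+6l+\frac54\Bigr)\frac{M}{n^{1-1/p}}
\]
and
\[
\bigl\|((1-\epsilon)\me Z-Z)_+\bigr\|_l\leq
\gamma_l\frac{\sigma}{\sqrt n}
+\Bigl(\frac{c_{l,p}}{\epsilon^{1-2/p}}+6l+\frac54\Bigr)\frac{M}{n^{1-1/p}}.
\]
\end{theorem}

The constants are small. Indeed, $x_+^l\leq(\sqrt l/\e)^l\e^{x\sqrt l}$ gives
$\|(g-t)_+\|_l\leq\sqrt{l/\e}\;\e^{-t/\sqrt l}$. Since $(2y)^{1-2/p}\leq\e^y$
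for $y>0$, it follows that
\begin{equation}\label{eq.size}
\gamma_l\leq\sqrt{l/\e}\qquad\text{and}\qquad
2^{1-2/p}c_{l,p}\leq l^{1-1/p}/\sqrt{\e}.
\end{equation}

Theorem~\ref{thm.lower} below shows that, for $p>2$, each of $\gamma_l$ and
$c_{l,p}$ is optimal in both inequalities. It also shows that the envelope
term of the first inequality has the correct order in $l$, $n$ and $\epsilon$
simultaneously. We do not claim that the two constants are attained by the
same process, nor that the numbers in $6l+5/4$ are optimal.

For fixed $\epsilon$ and $M$, the envelope term is $o(n^{-1/2})$ for all
$l\leq p$ as soon as $p>2$, whereas \eqref{eq.LvdG} requires $p>2l$. This
remains true for $\epsilon\to0$ provided that $\epsilon\gg n^{-1/2}$, whereas
\eqref{eq.BBLM} requires $\epsilon\gg n^{1/p-1/2}$.

We record two consequences and a remark. The first consequence covers the full
setting of \cite{Lederer14}.

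\begin{corollary}\label{cor.general}
Let $1\leq l\leq p$ and $\epsilon>0$. Whether or not the vectors are centered,
both $\|(Z-(1+\epsilon)\me Z)_+\|_l$ and $\|((1-\epsilon)\me Z-Z)_+\|_l$ are
at most
\[
\gamma_l\frac{\sigma}{\sqrt n}
+\Bigl(\frac{1.3}{\epsilon^{(1-2/p)_+}}+20\Bigr)\Bigl(\frac ln\Bigr)^{1-1/p}M.
\]
\end{corollary}

For $l\leq n$, both coefficients are smaller than those in \eqref{eq.LvdG},
for every $p$ and every $\epsilon$. For $l>n$, the trivial bound
$\|Z\|_l\leq M$ is better than either result. The case $p\leq2$ of the
corollary is known up to the constant \cite{deAcosta81}, and we include it for
completeness.

\begin{corollary}\label{cor.first}
For centered vectors and $p\geq2$,
\[
\max\Bigl\{\me[Z-2\me Z]_+,\ \me\bigl[\tfrac12\me Z-Z\bigr]_+\Bigr\}
\leq\frac{\sigma}{\sqrt{2\pi n}}+8\,\frac{M}{n^{1-1/p}}.
\]
\end{corollary}

\begin{remark}\label{rem.noeps}
The parameter $\epsilon$ can be traded for a dependence on $\me Z$. Under the
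assumptions of Theorem~\ref{thm.main}, both $\|(Z-\me Z)_+\|_l$ and
$\|(\me Z-Z)_+\|_l$ are at most
\[
\frac{\gamma_l}{\sqrt n}
\Bigl(\sigma+M\Bigl(\frac{\me Z}{M}\Bigr)^{\frac{p-2}{2p-2}}\Bigr)
+\Bigl(6l+\frac54\Bigr)\frac{M}{n^{1-1/p}}.
\]
If $p>2$, $M$ is fixed and $\me Z\to0$, this equals
$(\gamma_l\sigma+o(1))/\sqrt n$. Thus a uniform law of large numbers is
already enough for the Gaussian bound to hold in the limit.
\end{remark}

\section{Complementary bounds}\label{sec.compl}

We begin with the comparison on which the main result rests. For centered
vectors, define
\begin{equation}\label{eq.tau}
\tau^2:=\inf_{k\geq0}\Bigl\{k\mu+\frac1n\sum_{i=1}^n
\me\bigl[\env_i(\env_i-k)_+\bigr]\Bigr\}.
\end{equation}
Thus $\tau^2$ is the second moment of the uppermost part of the envelope that
has first moment $\mu$. The idea of measuring the additional variance in this
way appears in \cite{Marchina21}. In contrast to $\tau_n$ in
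\eqref{eq.Marchina}, the quantity $\tau$ involves the expected supremum only
at the sample size $n$.

\begin{theorem}\label{thm.comparison}
Let the vectors be centered and $p\geq2$. Let $K>0$ be such that
$\Xi:=\sum_{i=1}^n(\env_i-K)_+$ satisfies $\me\Xi\leq K/4$. Then, for every
$a\in\mr^N$, we can write $n(S_a-\me S_a)=W+R$ with
\[
W\lecx\bigl(\sqrt n\,(\sigma+\tau)+8K|g|\bigr)g
\qquad\text{and}\qquad|R|\leq\Xi+K/4.
\]
The choice $K=n^{1/p}M$ is admissible and gives $\|\Xi\|_p\leq K$. Moreover,
\begin{equation}\label{eq.taubound}
\tau\leq\bar\tau:=M(\mu/M)^{\frac{p-2}{2p-2}}.
\end{equation}
\end{theorem}

Comparisons in the convex order can also be deduced from bounds on the Laplace
transform; see \cite{Khribch26} and the references therein. That route loses a
factor in the Gaussian term. For instance, a random sign has a smaller Laplace
transform than $g$, but its positive part has mean $1/2>\gamma_1$.

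The next result is a two-sided Fuk--Nagaev inequality. For $x>0$, let $z_x$ be
given by $\mpr(g>z_x)=\e^{-x}$, and put $\bar z_x:=\me[g\mid g>z_x]$.

\begin{theorem}\label{thm.tail}
Let the vectors be centered, and let $p\geq2$, $a\in\mr^N$ and $x>0$. Then
$\bar z_x\leq\sqrt{2x}$ and, for either sign,
\[
\mpr\Bigl(\pm(S_a-\me S_a)>\frac{\sigma+\tau}{\sqrt n}\,\bar z_x
+\bigl(\e^{x/p}+16x+9\bigr)\frac{M}{n^{1-1/p}}\Bigr)\leq\e^{-x}.
\]
\end{theorem}

Compared with \eqref{eq.Marchina}, we assume a strong $p$th moment. In return,
we need no identical distributions, and the coefficient $C_p$ of $\e^{x/p}$
becomes one. This coefficient cannot be lowered. To see this, take $n=N=1$ and
let $Z_1(1)$ be symmetric, with absolute value $Mq^{-1/p}$ with probability
$q$ and zero otherwise. Then $Z-\me Z=Mq^{-1/p}(1-q)$ with probability $q$.
Now let $q\downarrow\e^{-x}$ and then $x\to\infty$, and note that
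$\sigma,\tau\leq M$. We have not optimized the term $16x+9$. For bounded
processes and large $x$, the inequalities of \cite{Bousquet02,Klein05} remain
preferable.

We finally give lower bounds.

\begin{theorem}\label{thm.lower}
Let $p>2$ and $1\leq l\leq p$.
\begin{enumerate}
\item[(i)] Suppose that one of the two inequalities of Theorem~\ref{thm.main}
holds with the right-hand side
\[
C_1\frac{\sigma}{\sqrt n}
+\Bigl(\frac{C_2}{\epsilon^{1-2/p}}+C_3\Bigr)\frac{M}{n^{1-1/p}}
\]
for all $n$, $N$, $M$, all $\epsilon\in(0,1)$ and all centered, identically
distributed vectors satisfying \eqref{eq.moment}, where $C_1,C_2,C_3$ depend
only on $l$ and $p$. Then $C_1\geq\gamma_l$ and $C_2\geq c_{l,p}$.
\item[(ii)] There is a universal constant $c>0$ with the following property.
If $\sqrt{l/n}\leq\epsilon\leq1$ and $M>0$, there are centered, identically
distributed vectors satisfying \eqref{eq.moment}, with arbitrarily small
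$\sigma$, such that
\[
\bigl\|(Z-(1+\epsilon)\me Z)_+\bigr\|_l\geq
\frac{c}{\epsilon^{1-2/p}}\Bigl(\frac ln\Bigr)^{1-1/p}M.
\]
\end{enumerate}
\end{theorem}

Part (ii) matches Corollary~\ref{cor.general} up to a universal factor. At
$\epsilon=\sqrt{l/n}$, the lower bound is $c\sqrt{l/n}\,M$. By
Remark~\ref{rem.noeps} and $\me Z\leq M$, this remains the correct order for
all smaller $\epsilon$.

\section{Proofs}\label{sec.proofs}

\subsection{Proofs of Theorems \ref{thm.main} and \ref{thm.comparison}}

As in \cite{Adamczak08,Einmahl08,Lederer14}, we split the process into a
bounded and an unbounded part. The unbounded part is handled by the elementary
Lemma~\ref{lem.excess}. For the bounded part, we do not invoke an exponential
inequality. Instead, we bound the variance produced by one observation
(Lemma~\ref{lem.local}), sum these bounds under a slowly varying weight
(Lemma~\ref{lem.weighted}), and convert the outcome into a comparison by
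Stein's method (Lemma~\ref{lem.stein}).

For a truncation level $K>0$, we write
\[
\undz_i(j):=\max\bigl\{-K,\min\{Z_i(j),K\}\bigr\},\qquad
\oenv_i:=(\env_i-K)_+,\qquad\Xi=\sum_{i=1}^n\oenv_i,
\]
so that $|Z_i(j)-\undz_i(j)|\leq\oenv_i$.

\begin{lemma}\label{lem.excess}
Let $K=n^{1/p}M$. Then $\|\Xi\|_p\leq K$. If $p\geq2$, then also
$\me\Xi\leq K/4$.
\end{lemma}

\begin{proof}
We start as in the usual proof of Rosenthal's inequality for nonnegative
summands. Put $y:=\|\Xi\|_p<\infty$. The variable $\Xi-\oenv_i$ is independent
of $\oenv_i$, and for constants $c\geq0$ we have
$\me(c+\Xi-\oenv_i)^{p-1}\leq\|c+\Xi\|_p^{p-1}\leq(c+y)^{p-1}$. Hence
\[
y^p=\sum_i\me\bigl[\oenv_i\,\Xi^{p-1}\bigr]
\leq\sum_i\me\bigl[\oenv_i(\oenv_i+y)^{p-1}\bigr].
\]
Suppose that $y>K$. Then $\oenv_i+y\leq(y/K)(\oenv_i+K)$. Since
$\oenv_i(\oenv_i+K)^{p-1}\leq\env_i^p$, we get $y^p\leq(y/K)^{p-1}K^p$, that
is, $y\leq K$, a contradiction. The second claim follows from
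$x-K\leq x^2/(4K)\leq x^p/(4K^{p-1})$ for $x\geq K$.
\end{proof}

The next lemma concerns a single observation. Evaluating an independent copy
at the maximizing index is in the spirit of the variance bound of Klein and
Rio \cite{Klein05}. The choice of the weight $U$ in the proof is what produces
the exact dependence on the envelope.

\begin{lemma}\label{lem.local}
Let $Y$ be a bounded centered random vector in $\mr^N$, let $Y'$ be an
independent copy, and let $c\in\mr^N$. Put $B:=\max_j|Y(j)|$ and
$F:=\max_j(c_j+Y(j))$, and let $J$ be the smallest index at which the latter
maximum is attained. Define
\[
D:=F-\me F,\qquad u:=\|D\|_2,\qquad w:=\|Y'(J)\|_2,\qquad m:=\me Y(J).
\]
Then $D\leq Y(J)$ and $m\geq0$. Moreover, with
$q:=\inf_{k\geq0}\{km+\me[B(B-k)_+]\}$,
\[
u^2\leq wu+\min\Bigl\{\|B\|_\infty\,m,\ q+\tfrac12w\sqrt q\Bigr\}.
\]
\end{lemma}

\begin{proof}
Write $\zeta:=Y(J)$ and $\eta:=Y'(J)$, and let $F'$ and $D'$ be defined like
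$F$ and $D$, with $Y'$ in place of $Y$. Since $F'\geq c_J+Y'(J)$,
\begin{equation}\label{eq.basic}
D-D'\leq\zeta-\eta,\qquad\text{and}\qquad\me[\eta\mid Y]=0.
\end{equation}
Conditioning on $Y$ gives $D\leq\zeta$, and so $0\leq m\leq\me\zeta_+$. As $D$
is bounded, we can therefore choose $d\in\mr$ and $\alpha\in[0,1]$ such that
$\chi:=1_{\{D>d\}}+\alpha1_{\{D=d\}}$ satisfies $\me[\chi\zeta_+]=m$.

Put $U:=\max\{d,D,D'\}-D'\geq0$. By symmetry,
$\me[\max\{d,D,D'\}(D-D')]=0$. Together with \eqref{eq.basic}, this yields
\[
u^2=\me[U(D-D')]\leq\me[U\zeta]-\me[U\eta].
\]
Given $Y$, the variable $U$ is a $1$-Lipschitz function of $D'$, so its
conditional variance is at most $u^2$. Since $\eta$ is conditionally centered,
the Cauchy--Schwarz inequality gives $-\me[U\eta]\leq uw$.

It remains to bound $\me[U\zeta]$. The function
$\psi(x):=\me(x-D')_+=\me\max\{x,D'\}$ is nondecreasing, and
$\me[U\mid Y]=\psi(\max\{d,D\})=\psi(d)+(\psi(D)-\psi(d))\chi$. The last
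summand is nonnegative. Hence, by the choice of $\chi$,
\[
\me[U\zeta]\leq\psi(d)m+\me\bigl[(\psi(D)-\psi(d))\chi\zeta_+\bigr]
=\me\bigl[\psi(D)\chi\zeta_+\bigr].
\]
We estimate $\psi(D)$ in two ways. First, $D\leq\zeta\leq B$ implies
$\psi(D)\leq\|B\|_\infty$, and so $\me[U\zeta]\leq\|B\|_\infty m$. Second,
\eqref{eq.basic} implies
$\psi(D)\leq\zeta_++\me[(-\eta)_+\mid Y]=\zeta_++\frac12\me[|\eta|\mid Y]$,
and so
\[
\me[U\zeta]\leq\me[\chi\zeta_+^2]+\tfrac12w\sqrt{\me[\chi\zeta_+^2]}.
\]
Finally, $\chi\zeta_+^2\leq k\chi\zeta_++B(B-k)_+$ for all $k\geq0$, which
shows that $\me[\chi\zeta_+^2]\leq q$.
\end{proof}

We turn to $n$ bounded observations. Let $Y_1,\ldots,Y_n$ be independent
centered random vectors in $\mr^N$ such that
\begin{equation}\label{eq.bounded}
B_i:=\max_j|Y_i(j)|\leq\tfrac54K
\quad\text{and each $Y_i(j)$ lies in a fixed interval of length $2K$.}
\end{equation}
Put $F_a:=\max_j(a_j+\sum_iY_i(j))$ for $a\in\mr^N$, as well as
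$\nu:=\me F_0\geq0$, $v_i(j):=\me Y_i(j)^2$ and $v:=\max_j\sum_iv_i(j)$. For
$x\geq0$, define
\[
T(x):=\inf_{k\geq0}\Bigl\{kx+\sum_i\me[B_i(B_i-k)_+]\Bigr\},\qquad
f(x):=\min\Bigl\{\tfrac54Kx,\ T(x)+\tfrac12\sqrt{vT(x)}\Bigr\}.
\]
Both functions are concave and nondecreasing and vanish at zero. In
particular, $f$ is subadditive, so that
\begin{equation}\label{eq.subadd}
f(x+y)\leq f(x)+\tfrac54Ky\qquad\text{for }x,y\geq0.
\end{equation}
Let $s$ be the largest solution of $s^2=\sqrt v\,s+f(\nu)$. For $\lambda>0$,
let $\mathcal H_\lambda$ be the set of continuously differentiable functions
$h:\mr\to\mr$ such that $h'>0$ and $\log h'$ is $\lambda$-Lipschitz.

\begin{lemma}\label{lem.weighted}
Assume \eqref{eq.bounded}, fix $b\in\mr^N$, and put $W:=F_b-\me F_b$. If
$0<\lambda<1/(5.4K)$ and $h\in\mathcal H_\lambda$, then
\[
\me[Wh(W)]\leq\Bigl(\frac{s}{1-5.4K\lambda}\Bigr)^2\me h'(W).
\]
\end{lemma}

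\begin{proof}
The idea is to bound the left-hand side by a weighted Efron--Stein sum and
then to derive a quadratic inequality for the largest such sum. We use the
representation of covariances by resampling, a form of which underlies
Chatterjee's method of normal approximation \cite{Chatterjee08}.

We regard all variables as bounded functions on the product of the supports of
the $Y_i$. Let $\me_i$ and $\sd_i$ denote the expectation and the standard
deviation with respect to $Y_i$ alone. For $t\in[0,1]$, define
\[
\Pi_t:=\prod_{k=1}^n\bigl(tI+(1-t)\me_k\bigr),\qquad
\Pi_t^{(i)}:=\prod_{k\neq i}\bigl(tI+(1-t)\me_k\bigr).
\]
These are self-adjoint Markov operators that commute with every $\me_i$, and
$\Pi_0=\me$, $\Pi_1=I$. Multiplying $h$ by a constant, we may assume that
$\omega:=h'(W)$ has mean one. Put
\[
\theta:=2K\lambda,\qquad\omega_t:=\Pi_t\omega,\qquad
V_a:=\sum_i(\sd_iF_a)^2,\qquad
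r:=\sup_{t\in[0,1],\,a\in\mr^N}\sqrt{\me[\omega_tV_a]}.
\]
When only $Y_i$ varies, each $F_a$ stays in an interval of length at most
$2K$. In particular, $r<\infty$. On the corresponding interval for $W$, the
values of $h'$ differ by a factor of at most $\e^\theta$. On this interval,
$h$ and $h'$ therefore have Lipschitz constants at most $\e^\theta\omega$ and
$\lambda\e^\theta\omega$, respectively. Consequently,
\begin{equation}\label{eq.stable}
\sd_ih(W)\leq\e^\theta\omega\sd_iF_b,\qquad
\sd_i\omega\leq\lambda\e^\theta\omega\sd_iF_b,\qquad
\me_i\omega_t\leq\e^\theta\omega_t,
\end{equation}
where the last bound follows by applying $\Pi_t$ to
$\me_i\omega\leq\e^\theta\omega$.

\emph{Step 1: covariances.} For bounded $G$, put
\[
\Gamma_t(G,a):=\frac{\mathrm d}{\mathrm dt}\me[G\,\Pi_tF_a]
=\sum_i\me\bigl[G\,(I-\me_i)\Pi_t^{(i)}F_a\bigr].
\]
The $i$th summand is the expected covariance of $G$ and $\Pi_t^{(i)}F_a$ with
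respect to $Y_i$. By Minkowski's inequality,
$\sd_i(\Pi_t^{(i)}F_a)\leq\Pi_t^{(i)}\sd_iF_a=\Pi_t\sd_iF_a$. So, if
$\sd_iG\leq c\,\omega\sd_iF_b$ for all $i$, the inequalities of
Cauchy--Schwarz and Jensen give
\[
|\Gamma_t(G,a)|\leq c\,\me\Bigl[\omega\sum_i(\sd_iF_b)(\Pi_t\sd_iF_a)\Bigr]
\leq c\sqrt{\me[\omega V_b]\,\me[\omega\,\Pi_tV_a]}\leq c\,r^2.
\]
With \eqref{eq.stable}, we conclude that
\begin{equation}\label{eq.cov}
\me[Wh(W)]=\int_0^1\Gamma_t(h(W),b)\,\mathrm dt\leq\e^\theta r^2
\qquad\text{and}\qquad|\Gamma_t(\omega,a)|\leq\lambda\e^\theta r^2.
\end{equation}

\emph{Step 2: summing the bounds for single observations.} Fix $t$ and $a$,
and let $J$ be the smallest index at which the maximum defining $F_a$ is
attained. Put
\[
D_i:=F_a-\me_iF_a,\qquad u_i:=\sd_iF_a,\qquad
w_i:=\sqrt{\me_iv_i(J)},\qquad m_i:=\me_iY_i(J),
\]
and $q_i:=\inf_{k\geq0}\{km_i+\me[B_i(B_i-k)_+]\}$. We apply
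Lemma~\ref{lem.local} to $Y_i$, conditionally on the other observations; the
maximizing index is $J$ for every $i$. This gives $Y_i(J)-D_i\geq0$ and
\begin{equation}\label{eq.locali}
u_i^2\leq w_iu_i+\min\Bigl\{\tfrac54Km_i,\ q_i+\tfrac12w_i\sqrt{q_i}\Bigr\}.
\end{equation}
Let $x:=\me[\omega_t\sum_i(Y_i(J)-D_i)]\geq0$. Using $\me_iD_i=0$,
$\me\omega_t=1$ and the last bound in \eqref{eq.stable}, we find
\begin{align*}
\me\Bigl[\omega_t\sum_iw_i^2\Bigr]
&=\sum_i\me\bigl[(\me_i\omega_t)\,v_i(J)\bigr]
\leq\e^\theta\,\me\Bigl[\omega_t\sum_iv_i(J)\Bigr]\leq\e^\theta v,\\
\me\Bigl[\omega_t\sum_im_i\Bigr]
&=\sum_i\me\bigl[(\me_i\omega_t)(Y_i(J)-D_i)\bigr]\leq\e^\theta x,\\
\me\Bigl[\omega_t\sum_iq_i\Bigr]&\leq T(\e^\theta x)\leq\e^\theta T(x).
\end{align*}
We multiply \eqref{eq.locali} by $\omega_t$, sum over $i$ and take
expectations. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq.sum}
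\me[\omega_tV_a]\leq\e^{\theta/2}\sqrt v\,r+\e^\theta f(x).
\end{equation}

\emph{Step 3: closing the inequality.} We have $\sum_iY_i(J)\leq F_0$ and
$\Pi_t(I-\me_i)=t(I-\me_i)\Pi_t^{(i)}$. Hence, by \eqref{eq.cov},
\[
x\leq\me[\omega\,\Pi_tF_0]-\sum_i\me[\omega\,\Pi_tD_i]
=\nu+\int_0^t\Gamma_y(\omega,0)\,\mathrm dy-t\,\Gamma_t(\omega,a)
\leq\nu+2\lambda\e^\theta r^2.
\]
So \eqref{eq.subadd} gives $f(x)\leq f(\nu)+\frac54\theta\e^\theta r^2$. We
insert this into \eqref{eq.sum} and take the supremum over $t$ and $a$:
\[
r^2\leq\e^{\theta/2}\sqrt v\,r+\e^\theta f(\nu)+\tfrac54\theta\e^{2\theta}r^2.
\]
In terms of $\rho:=\e^{\theta/2}r$ and
$\kappa:=\e^{-\theta}-\frac54\theta\e^\theta$, this reads
\[
\kappa\rho^2\leq\sqrt v\,\rho+\e^\theta f(\nu).
\]
As a function of $\theta\geq0$, $\kappa$ is concave. It equals one at
$\theta=0$, and it is positive at $\theta=1/2.7$ because
$\e^{2/2.7}<2.1<2.7\cdot\frac45$. Therefore,
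$\kappa\geq1-2.7\theta=1-5.4K\lambda>0$. Multiplying the last display by
$\kappa\leq\e^{-\theta}$ yields
$(\kappa\rho)^2\leq\sqrt v\,\kappa\rho+f(\nu)$, and so $\kappa\rho\leq s$.
Since $\me[Wh(W)]\leq\rho^2$ by \eqref{eq.cov}, the proof is complete.
\end{proof}

An inequality $\me[Wh(W)]\leq s^2\me h'(W)$ for all increasing $h$ amounts to
a bounded Stein kernel, which is known to imply Gaussian concentration
\cite{Nourdin09,Saumard19}; see also \cite{Chatterjee07}. The following lemma
shows that the restricted inequality of Lemma~\ref{lem.weighted} is enough for
a comparison in the convex order.

\begin{lemma}\label{lem.stein}
Let $W$ be bounded and centered, and let $s_0,s_1\geq0$ and $c>0$. Suppose
that
\[
\me[Wh(W)]\leq\Bigl(\frac{s_0+s_1}{1-c\lambda}\Bigr)^2\me h'(W)
\qquad\text{for all }0<\lambda<1/c\text{ and }h\in\mathcal H_\lambda.
\]
Then $W\lecx G:=\bigl(s_0+(s_1+\frac43c)|g|\bigr)g$.
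\end{lemma}

\begin{proof}
We first collect some facts about
$A(y):=\Phi(y)/\varphi(y)=\int_0^\infty\e^{ty-t^2/2}\,\mathrm dt$. All its
derivatives are positive, and
\[
A'=1+yA,\qquad A''=A+yA',\qquad A'''=2A'+yA''.
\]
The Cauchy--Schwarz inequality gives $(A')^2\leq AA''$ and
$(A'')^2\leq A'A'''$. By the second bound, $L:=A''/A'$ is nondecreasing and
$L(y)^2-yL(y)\leq2$. The first bound is equivalent to $1+yA\leq A^2$.

For $x\geq0$, put $Q(x):=x+A(-x)$. The last inequality at $y=-x$ states that
$Q(x)(Q(x)-x)\geq1$. Moreover, $Q'(x)=xA(-x)\geq0$, so that
$Q(x)\geq Q(0)=\sqrt{\pi/2}$. Hence $\ell:=\frac43Q(x)$ satisfies
\[
\ell^2-x\ell=\tfrac43Q(x)(Q(x)-x)+\tfrac49Q(x)^2
\geq\tfrac43+\tfrac{2\pi}9>2.
\]
We have shown that
\begin{equation}\label{eq.LQ}
L(x)\leq\tfrac43Q(x)\qquad\text{and}\qquad Q(x)\geq1
\qquad\text{for }x\geq0.
\end{equation}

Next, fix $z\in\mr$ and let $H(z):=\me(g-z)_+=\varphi(z)A'(-z)$, so that
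$H(-z)=H(z)+z$. Define
\[
h_z(y):=\begin{cases}
H(z)A(y)&\text{for }y\leq z,\\
1-H(-z)A(-y)&\text{for }y>z.
\end{cases}
\]
This function is continuously differentiable, because
$H(z)A(z)+H(-z)A(-z)=1$ and $H(z)A'(z)=H(-z)A'(-z)$. By $A'=1+yA$, it solves
Stein's equation
\begin{equation}\label{eq.stein}
yh_z(y)-h_z'(y)=(y-z)_+-H(z).
\end{equation}
The derivative of $\log h_z'$ equals $L(y)$ for $y<z$ and $-L(-y)$ for $y>z$.
Thus $h_z\in\mathcal H_{L(|z|)}$.

We may assume that $W$ is not identically zero. The continuous function
$r\mapsto\me(W/r-z)_+$ then tends to infinity as $r\downarrow0$ and to
$(-z)_+<H(z)$ as $r\to\infty$. So there is an $r>0$ with
$\me(W/r-z)_+=H(z)$. The function $h:=h_z(\cdot/r)$ belongs to
$\mathcal H_\lambda$ for $\lambda:=L(|z|)/r$, and \eqref{eq.stein} gives
$\me[Wh(W)]=r^2\me h'(W)$. If $c\lambda<1$, the assumption yields
$r(1-c\lambda)\leq s_0+s_1$. If $c\lambda\geq1$, this inequality is trivial.
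With \eqref{eq.LQ}, we obtain
\[
r\leq s_0+s_1+cL(|z|)\leq s_0+\bigl(s_1+\tfrac43c\bigr)Q(|z|).
\]
Now $\me[g1_{\{g>z\}}]=\varphi(z)$ and
$\me[|g|g1_{\{g>z\}}]=Q(|z|)\varphi(z)$. Therefore, every event $E$ of
probability $\Phi(-z)$ satisfies
\[
\me[W1_E]\leq\me(W-rz)_++rz\Phi(-z)=r\varphi(z)\leq\me[G1_{\{g>z\}}].
\]

Finally, let $t\in\mr$. If $0<\mpr(W>t)<1$, we choose $z$ with
$\Phi(-z)=\mpr(W>t)$ and $E:=\{W>t\}$ to get
$\me(W-t)_+\leq\me[(G-t)1_{\{g>z\}}]\leq\me(G-t)_+$. Otherwise, $\me(W-t)_+$
equals $0$ or $-t$, and the same conclusion holds since $\me G=0$.
\end{proof}

We can now combine the bounded and the unbounded part.

\begin{proof}[Proof of Theorem~\ref{thm.comparison}]
Put $\beta_i:=\me\oenv_i$ and $Y_i(j):=\undz_i(j)-\me\undz_i(j)$. Since the
$Z_i(j)$ are centered, $|\me\undz_i(j)|\leq\beta_i$. Hence
\[
B_i\leq\env_i^*:=\min\{\env_i,K\}+\beta_i\leq\tfrac54K,
\]
and \eqref{eq.bounded} holds. With $b_j:=na_j+\sum_i\me\undz_i(j)$, we have
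$|nS_a-F_b|\leq\Xi$. So $W:=F_b-\me F_b$ and $R:=n(S_a-\me S_a)-W$ satisfy
$|R|\leq\Xi+\me\Xi\leq\Xi+K/4$.

We next bound $v$, $\nu$ and $T$. Truncation is a $1$-Lipschitz map and does
not increase variances, so $v\leq n\sigma^2$. From
$|Y_i(j)-Z_i(j)|\leq\oenv_i+\beta_i$, we get $\nu\leq n\mu+K/2$. For $k\geq0$,
the function $\Psi(x):=x(x-k)_+$ is convex and nondecreasing. With $\Psi'$
denoting its right derivative,
\[
\me\Psi(\env_i)-\me\Psi(\env_i^*)
\geq\me\bigl[\Psi'(\env_i^*)(\oenv_i-\beta_i)\bigr]\geq0,
\]
because both factors are nondecreasing functions of $\env_i$ and the second
one is centered. Thus $\me\Psi(B_i)\leq\me\Psi(\env_i)$, and therefore
$T(n\mu)\leq n\tau^2$. By \eqref{eq.subadd},
\[
f(\nu)\leq f(n\mu)+\tfrac58K^2\leq n\tau^2+\tfrac12n\sigma\tau+\tfrac58K^2.
\]
The number $\bar s:=\sqrt n(\sigma+\tau)+0.8K$ satisfies
$\bar s(\bar s-\sqrt v)\geq n(\sigma+\tau)\tau+0.64K^2\geq f(\nu)$, so that
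$s\leq\bar s$. By Lemma~\ref{lem.weighted}, we can apply Lemma~\ref{lem.stein}
with $s_0=\sqrt n(\sigma+\tau)$, $s_1=0.8K$ and $c=5.4K$. Since
$s_1+\frac43c=8K$, this proves the comparison.

The statements on $K=n^{1/p}M$ are those of Lemma~\ref{lem.excess}. It remains
to show \eqref{eq.taubound}. If $\mu=0$, then $\tau=0$. Otherwise, put
$y:=(M^p/\mu)^{1/(p-1)}$ and $k:=\frac{p-2}{p-1}y$. The line $x\mapsto x-k$ is
tangent at $y$ to the convex function $x\mapsto x^{p-1}/((p-1)y^{p-2})$ on
$[0,\infty)$. Hence $x(x-k)_+\leq x^p/((p-1)y^{p-2})$, and
\[
\tau^2\leq\frac{p-2}{p-1}\,y\mu+\frac{M^p}{(p-1)y^{p-2}}=y\mu=\bar\tau^2.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main} and Remark~\ref{rem.noeps}]
We apply Theorem~\ref{thm.comparison} with $K=n^{1/p}M$. The dominating
variable is symmetric, so it dominates both $W$ and $-W$. We use the convex
function $x\mapsto(x-n\epsilon\mu)_+^l$, the triangle inequality and
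$8\gamma_{2l}^2\leq16l/\e\leq6l$. For all $\epsilon\geq0$, this gives
\[
\bigl\|(\pm(S_a-\me S_a)-\epsilon\mu)_+\bigr\|_l
\leq\gamma_l\frac{\sigma}{\sqrt n}
+\Bigl\|\Bigl(\frac{\bar\tau g}{\sqrt n}-\epsilon\mu\Bigr)_+\Bigr\|_l
+\Bigl(6l+\frac54\Bigr)\frac Kn.
\]
If $\mu=0$, the middle term can be omitted because $\tau=0$. If $\mu>0$ and
$\epsilon>0$, put $t:=\epsilon\mu\sqrt n/\bar\tau
=\epsilon\sqrt n\,(\mu/M)^{p/(2p-2)}$. The middle term then equals
\[
\frac{\bar\tau}{\sqrt n}\,\|(g-t)_+\|_l
=\Bigl(\frac t\epsilon\Bigr)^{1-2/p}\frac{M}{n^{1-1/p}}\,\|(g-t)_+\|_l.
\]
For $\epsilon>0$, we thus arrive at
\begin{equation}\label{eq.shifted}
\bigl\|(\pm(S_a-\me S_a)-\epsilon\mu)_+\bigr\|_l
\leq\gamma_l\frac{\sigma}{\sqrt n}
+\Bigl(\frac{c_{l,p}}{\epsilon^{1-2/p}}+6l+\frac54\Bigr)\frac{M}{n^{1-1/p}}.
\end{equation}
The theorem follows by doubling the coordinates and taking $a=0$. The remark
follows in the same way from the first display with $\epsilon=0$.
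\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor.general} and~\ref{cor.first}]
Corollary~\ref{cor.first} is Theorem~\ref{thm.main} with $l=1$ and
$\epsilon\in\{1,\frac12\}$, combined with \eqref{eq.size}.

For Corollary~\ref{cor.general}, let first $p\geq2$. Consider the centered
vectors with coordinates $\pm(Z_i(j)-\me Z_i(j))$ and the shifts
$\pm\me\mprn Z(j)$. For them, $S_a=Z$ and $\mu\leq2\me Z$, the parameter
$\sigma$ is not larger than before, and \eqref{eq.moment} holds with $2M$. We
apply \eqref{eq.shifted} with $\epsilon/2$. The claim follows from
\eqref{eq.size}, $2/\sqrt{\e}\leq1.3$, and $12l+\frac52\leq20\,l^{1-1/p}$,
where the last bound uses $l^{1/p}\leq l^{1/l}\leq\e^{1/\e}<1.45$.

Let now $p<2$, and put $K:=n^{1/p}M$ and $F:=\max_j|\sum_i\undz_i(j)|$. The
Efron--Stein inequality \cite[Theorem~3.1]{BLM13} states that
$\Var F\leq\sum_i\me(F-F^{(i)})^2$ whenever $F^{(i)}$ does not depend on the
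$i$th observation. Letting $F^{(i)}$ be the maximum without the $i$th summand,
we get $\Var F\leq\sum_i\me\min\{\env_i,K\}^2\leq K^{2-p}nM^p=K^2$. Since
$|nZ-F|\leq\Xi$, Lemma~\ref{lem.excess} yields $\|Z-\me Z\|_p\leq3K/n$, which
is sufficient.
\end{proof}

\subsection{Proof of Theorem \ref{thm.tail}}

We bound a quantile by the mean over the corresponding tail, a device that is
also used in \cite{Pinelis14,Rio17,Marchina21}.

\begin{proof}[Proof of Theorem~\ref{thm.tail}]
For $\lambda>0$, Jensen's inequality gives
$\e^{\lambda\bar z_x}\leq\me[\e^{\lambda g}\mid g>z_x]\leq\e^{x+\lambda^2/2}$.
Hence $\bar z_x\leq\sqrt{2x}$. If $z_x\geq0$, then
\[
\me\bigl[|g|g\bigm|g>z_x\bigr]=1+z_x\bar z_x\leq1+2x.
\]
If $z_x<0$, the left-hand side is at most $\me[g^2\mid g>0]=1$.

Let $K=n^{1/p}M$, and let $W$, $R$ and the dominating variable $G$ be as in
Theorem~\ref{thm.comparison}. The variable $G$ is an increasing function of
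$g$; let $t$ be its value at $g=z_x$. For any random variable $\chi$ with
values in $[0,1]$ and mean $\e^{-x}$,
\begin{align*}
\me[\pm W\chi]&\leq t\e^{-x}+\me(G-t)_+=\me[G1_{\{g>z_x\}}]\\
&\leq\e^{-x}\bigl(\sqrt n(\sigma+\tau)\bar z_x+8K(1+2x)\bigr).
\end{align*}
H\"older's inequality gives $\me[|R|\chi]\leq\e^{-x}K(\e^{x/p}+\frac14)$. Write
$X:=\pm(S_a-\me S_a)$, and let $y$ be the threshold in the theorem. We have
shown that $\me[X\chi]\leq\e^{-x}y$. If $\mpr(X>y)>\e^{-x}$, the choice
$\chi:=\e^{-x}1_{\{X>y\}}/\mpr(X>y)$ contradicts this.
\end{proof}

\subsection{Proof of Theorem \ref{thm.lower}}

Our examples use the familiar fact that a class of small sets can cover the
whole sample. This lets a centered process imitate a sum of nonnegative
variables at almost no cost in variance.

\begin{lemma}\label{lem.example}
Let $(\xi_i,\eta_i)$, $1\leq i\leq n$, be independent, identically distributed
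and bounded, with $\me\xi_1=0$ and $\eta_1\geq0$. Denote their averages by
$\bar\xi$ and $\bar\eta$. For this fixed $n$, there is a sequence of families
of centered, identically distributed vectors with $\env_i\leq|\xi_i|+\eta_i$
along which $\sigma\to\|\xi_1\|_2$ and, uniformly,
\[
Z\to Z^*:=\max\bigl\{|\bar\xi|,|\bar\xi+\bar\eta|\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $U_1,\ldots,U_n$ be uniform on $\{1,\ldots,m\}$, independent of each other
and of everything else. For subsets $I\subset\{1,\ldots,m\}$ with $|I|\leq n$,
put
\[
Z_i(I):=\xi_i+\eta_i\bigl(1_{\{U_i\in I\}}-|I|/m\bigr).
\]
These variables are centered and have the required envelope, and
$0\leq\sigma^2-\me\xi_1^2\leq(n/m)\me\eta_1^2$. As $I$ varies,
$\frac1n\sum_i\eta_i1_{\{U_i\in I\}}$ stays in $[0,\bar\eta]$ and attains both
endpoints. So $|Z-Z^*|\leq\|\eta_1\|_\infty n/m$, and we let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.lower}]
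By Lemma~\ref{lem.example}, the inequality assumed in (i) also holds for
$Z^*$, with $\sigma=\|\xi_1\|_2$ and any $M\geq\||\xi_1|+\eta_1\|_p$.

To bound $C_1$, let the $\xi_i$ be random signs, and let $\eta_i:=t/\sqrt n$
and $M:=1+t$ for a fixed $t>0$. As $n\to\infty$, $\sqrt nZ^*$ converges in
distribution and with all moments to $G_t:=\max\{|g|,|g+t|\}$. Since $p>2$,
the envelope term is $o(n^{-1/2})$. Letting $n\to\infty$ and then
$\epsilon\to0$, we get $C_1\geq\|(\pm(G_t-\me G_t))_+\|_l$, where the sign
depends on the inequality under consideration. As $t\to\infty$, the variable
$G_t-t-g=(-2g-t)_+$ tends to zero in $L^l$. Hence $C_1\geq\gamma_l$.

For the remaining claims, let $\xi_i:=0$, and let $\eta_i$ be $Mq^{-1/p}$ with
probability $q$ and zero otherwise. Then $Z^*=Mq^{-1/p}\Sigma/n$, where
$\Sigma$ is binomial with parameters $n$ and $q$.

To bound $C_2$, fix $t>0$ and, for large $n$, take $\epsilon:=n^{-1/4}$ and
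$q:=t^2/\sqrt n$. Then $\epsilon\sqrt{nq}=t$, and
$\Sigma^*:=(\Sigma-nq)/\sqrt{nq}$ converges in distribution to $g$. Moreover,
\[
\pm(Z^*-\me Z^*)-\epsilon\me Z^*
=\Bigl(\frac t\epsilon\Bigr)^{1-2/p}\frac{M}{n^{1-1/p}}\,(\pm\Sigma^*-t).
\]
The assumed inequality thus becomes
$t^{1-2/p}\|(\pm\Sigma^*-t)_+\|_l\leq C_2+C_3\epsilon^{1-2/p}$. By Fatou's
lemma, $t^{1-2/p}\|(g-t)_+\|_l\leq C_2$. Since $t$ was arbitrary, this proves
(i).

For (ii), take $q:=l/(4n\epsilon^2)\leq\frac14$ and
$k:=\lceil nq+l/(2\epsilon)\rceil\leq n$. Slud's inequality
\cite[Theorem~2.1]{Slud77} states that, for $q\leq\frac14$ and integers $k$
with $nq\leq k\leq n$,
\[
\mpr(\Sigma\geq k)\geq1-\Phi\Bigl(\frac{k-nq}{\sqrt{nq(1-q)}}\Bigr).
\]
Here, $k-nq\leq3l/(2\epsilon)$ and $\sqrt{nq(1-q)}\geq\sqrt{3l}/(4\epsilon)$.
Therefore,
\[
\mpr(\Sigma\geq k)\geq1-\Phi(\sqrt{12l})\geq\varphi(\sqrt{12l}+1)
\geq\e^{-11l}.
\]
On the event $\{\Sigma\geq k\}$, we have
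$\Sigma-(1+\epsilon)nq\geq l/(4\epsilon)$. It follows that
\[
\bigl\|(Z^*-(1+\epsilon)\me Z^*)_+\bigr\|_l
\geq\e^{-11}\,\frac{l}{4\epsilon}\,\frac{Mq^{-1/p}}{n}
\geq\frac{\e^{-11}}{4\,\epsilon^{1-2/p}}\Bigl(\frac ln\Bigr)^{1-1/p}M.
\]
By Lemma~\ref{lem.example}, the claim holds with $c=\e^{-11}/5$.
\end{proof}

\end{document}
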